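\documentclass[draftclsnofoot, onecolumn, 12pt]{IEEEtran}
\usepackage{mathtools}
\usepackage{amsthm, amssymb}
\usepackage{bm}
\usepackage[noadjust]{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\bm{p}}
\newcommand{\LUB}{L_{\textnormal{UB}}}
\newcommand{\LLB}{L_{\textnormal{LB}}}
\newcommand{\Lmax}{L^{\star}_{\textnormal{max-link}}}

\title{Multi-Access Distributed Computing by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
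In multi-access distributed computing (MADC) with combinatorial topology, $\Lambda$ mappers serve one reducer for each $\alpha$-subset of mappers. Brunero and Elia determined the optimal communication load of this system within a factor of $1.5$, and its optimal max-link load within a factor of $4$. We give a short, self-contained proof of both results. The converse comes from one observation: once the mappers are put in order, all intermediate values whose reducer lies entirely before their file can be erased and then rebuilt from the broadcast. In a random order, a missing value of a file with $j$ copies is erased with probability $1/g$, where $g = \binom{\alpha + j}{\alpha}$, while the known scheme delivers it at cost $1/(g - 1)$. The gap is the ratio of these two numbers. The proof uses no information inequality, no enumeration of permutations and no calculus. It also yields a strong converse, and it determines the max-link load within a factor of $1 + 1/\alpha$.
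\end{abstract}

\section{Introduction}

A MapReduce computation~\cite{DG} turns input files into intermediate values (IVs), moves these values to the nodes that need them, and combines them into outputs. The middle step, called the shuffle, is often the expensive one. Li \emph{et al.}~\cite{Li} showed that mapping each file several times makes it possible to shorten the shuffle by coding, and they found the exact tradeoff when every node both maps and reduces.

\subsection{Multi-Access Distributed Computing}

Brunero and Elia~\cite{BE} separated the two roles and let each reducer read from $\alpha$ mappers. Their main result is a scheme and a converse that differ by a factor of at most $1.5$ when $\alpha \geq 2$. The scheme combines the multi-access caching scheme of Muralidhar \emph{et al.}~\cite{MKR} with the splitting of messages among senders used in~\cite{JCM, Li}.

Most of the work lies in the converse. It builds a chain of conditional entropies over three nested families of random variables, following~\cite{WCJ}, and evaluates each term. It then sums over all permutations of the mappers and counts how often each term occurs. Finally, it calls on a convexity lemma from the caching paper~\cite{BEcache}, which is proved there by differentiating twice with the general Leibniz rule.

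Sasi \emph{et al.}~\cite{SGR} later expressed the scheme through map-reduce arrays and gave a lower bound for homogeneous networks, and other topologies were studied in~\cite{SGR, SG}. The general converse of Krishnan \emph{et al.}~\cite{KNL} shortens the proof in~\cite{Li}, but it does not give a constant gap here. Applied to the reducers, it divides the cost of an IV by the number of reducers that know it, and for $\alpha \geq 2$ this number grows with $\Lambda$. We are not aware of a proof of the result of~\cite{BE} that is simpler than the original.

\subsection{Contributions}

We prove all six theorems of~\cite{BE}, for every $\Lambda$, $\alpha$ and computation load, and the converses cover arbitrary file assignments and nonlinear codes. No outside result is used apart from Jensen's inequality. The simplifications are the following.
\begin{itemize}
    \item The entropy chain and the evaluation of its terms are replaced by one injective map (Lemma~\ref{lem:erase}). Its proof is an induction over single mappers, so no families of reducers have to be tracked.
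    \item The sum over permutations is replaced by the probability that one given set precedes another. This puts the converse in the same form as the achievable load, and the gap can be read off.
    \item The convexity lemma is replaced by the factorization~\eqref{eq:product}, in which every factor is plainly convex.
    \item The download cost follows from symmetry, without the triple sum and the Vandermonde argument of~\cite{BE}.
\end{itemize}

Several ingredients are due to others. The scheme is that of~\cite{BE}, and we include it for completeness. The IVs that we erase correspond to the acyclic sets of~\cite{BEcache, BEshort}, which also underlie the converse in~\cite{BE}, and Lemma~\ref{lem:erase} is a direct proof, for these sets, of the acyclic bound of Bar-Yossef \emph{et al.}~\cite{BBJK}. Averaging over orders goes back, in caching, to~\cite{WTP, YMA}. The probability that we compute is the one in the permutation proof of Bollob\'as's set-pair inequality~\cite{Bol, AS}. What we add is the shorter route through these ideas, together with the two by-products in Remark~\ref{rem:strong} and Theorem~\ref{thm:gap2}.

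\subsection{Paper Outline}

Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the theorems. Section~\ref{sec:example} shows both bounds on a small instance. The scheme and the converse are proved in Sections~\ref{sec:ach} and~\ref{sec:conv}, and the download cost is added in Section~\ref{sec:maxlink}. Section~\ref{sec:concl} closes the paper, and the appendices compare the bounds.

\subsection{Notation}

We write $[n] = \{1, \dots, n\}$ and $x^{+} = \max(x, 0)$, and we set $\binom{n}{k} = 0$ for $n < k$. The symbol $\oplus$ is bitwise XOR. A sequence is convex if its decrements $x_j - x_{j + 1}$ are non-increasing.

\section{System Model}\label{sec:model}

We use the model of~\cite{BE}. There are $N$ files $w_1, \dots, w_N$ and $Q$ output functions. Function $q$ depends on file $w_n$ through an IV $v_{q, n}$ of $T$ bits. There are $\Lambda$ mappers and, for a fixed $\alpha \in [\Lambda]$, there are $K = \binom{\Lambda}{\alpha}$ reducers, which we identify with the $\alpha$-subsets $\cU \subseteq [\Lambda]$. The functions are partitioned equally among the reducers. We say that $\cU$ \emph{wants} $v_{q, n}$ if function $q$ is assigned to $\cU$.

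In the map phase, file $w_n$ is given to a set $\cT_n \subseteq [\Lambda]$ of mappers, and mapper $\lambda$ computes $\cV_{\lambda} = \{v_{q, n} : q \in [Q], \lambda \in \cT_n\}$. Reducer $\cU$ downloads all of $\cV_{\cU} = \bigcup_{\lambda \in \cU} \cV_{\lambda}$ from its mappers. In the shuffle phase, each reducer broadcasts a fixed-length function of what it downloaded. In the reduce phase, reducer $\cU$ decodes every IV that it wants from the broadcasts and $\cV_{\cU}$.

Decoding must succeed on all $2^{QNT}$ arrays of IVs, which is the same as error-free decoding of independent uniform IVs. In particular, no $\cT_n$ is empty.

\begin{definition}[Loads]
The \emph{computation load} is $\frac{1}{N}\sum_{n} |\cT_n|$. The \emph{communication load} is $L = \ell/(QNT)$, where $\ell$ is the total number of broadcast bits. The \emph{download cost} $J$ is the largest number of bits on a mapper-to-reducer link, divided by $QNT$.
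\end{definition}

For $r \in [1, \Lambda]$, let $L^{\star}(r)$ and $\Lmax(r)$ be the infima of $L$ and of $\max(L, J)$ over all schemes with computation load at most $r$. As in~\cite{BE}, a scheme may take $N$ as large and as divisible as it needs.

\begin{definition}[Profile]
The \emph{profile} of a file assignment is $\p = (p_1, \dots, p_{\Lambda})$, where $p_j$ is the fraction of files with $|\cT_n| = j$. We let $\cP_r$ be the set of probability vectors with $\sum_j j p_j \leq r$. Thus the computation load is at most $r$ exactly when $\p \in \cP_r$.
\end{definition}

\section{Main Results}\label{sec:results}

All the bounds are built from the two sequences
\begin{equation}
    \mu_j \coloneqq \frac{\binom{\Lambda - j}{\alpha}}{\binom{\Lambda}{\alpha}} = \frac{\binom{\Lambda - \alpha}{j}}{\binom{\Lambda}{j}}, \qquad g_j \coloneqq \binom{\alpha + j}{\alpha}, \qquad j \in [\Lambda].
\end{equation}
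Here $\mu_j$ is the fraction of reducers that have no access to a given file with $j$ copies. For a profile $\p$, we put
\begin{equation}
    A(\p) \coloneqq \sum_{j} p_j \frac{\mu_j}{g_j}, \qquad B(\p) \coloneqq \sum_{j} p_j \frac{\mu_j}{g_j - 1}, \qquad D(\p) \coloneqq \sum_{j} p_j \frac{1 - \mu_j}{\alpha}.
\end{equation}

\subsection{Characterizing the Communication Load}

The next three statements are Theorems 1--3 of~\cite{BE}. Both curves vanish for $r \geq \Lambda - \alpha + 1$.

\begin{theorem}[Achievable Bound]\label{thm:ach}
For all $r \in [1, \Lambda]$ we have $L^{\star}(r) \leq \LUB(r)$, where $\LUB$ interpolates linearly between the values
\begin{equation}
    \LUB(j) = \frac{\mu_j}{g_j - 1} = \frac{\binom{\Lambda - \alpha}{j}}{\binom{\Lambda}{j}\left(\binom{j + \alpha}{j} - 1\right)}, \quad j \in [\Lambda].
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:ach}.
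\end{proof}

\begin{theorem}[Converse Bound]\label{thm:conv}
For all $r \in [1, \Lambda]$ we have $L^{\star}(r) \geq \LLB(r)$, where $\LLB$ interpolates linearly between the values
\begin{equation}
    \LLB(j) = \frac{\mu_j}{g_j} = \frac{\binom{\Lambda}{j + \alpha}}{\binom{\Lambda}{\alpha}\binom{\Lambda}{j}}, \quad j \in [\Lambda].
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:conv}.
\end{proof}

\begin{theorem}[Order Optimality]\label{thm:gap}
For all $r \in [1, \Lambda]$ we have $\LUB(r) \leq (1 + 1/\alpha) L^{\star}(r)$. For $\alpha \geq 2$, this factor is at most $1.5$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:gap}.
\end{proof}

\subsection{Characterizing the Max-Link Load}

Let $\p^{\star}$ minimize $A + D$ over $\cP_r$, which is the linear program of~\cite{BE}. Define also
\begin{equation}
    \Phi(r) \coloneqq \min_{\p \in \cP_r} \max\left(A(\p), D(\p)\right).
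\end{equation}
The assertions about $\p^{\star}$ below are Theorems 4--6 of~\cite{BE}, and those about $\Phi$ sharpen them.

\begin{theorem}[Achievable Bound]\label{thm:ach2}
We have $\Lmax(r) \leq \max(B(\p), D(\p))$ for every $\p \in \cP_r$, and in particular for $\p = \p^{\star}$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:maxlink-ach}.
\end{proof}

\begin{theorem}[Converse Bound]\label{thm:conv2}
We have $\Lmax(r) \geq \Phi(r) \geq \frac{1}{2}\left(A(\p^{\star}) + D(\p^{\star})\right)$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:maxlink-conv}.
\end{proof}

\begin{theorem}[Order Optimality]\label{thm:gap2}
For every $\alpha \in [\Lambda]$, the load $\max(B(\p^{\star}), D(\p^{\star}))$ is within a factor $2(1 + 1/\alpha) \leq 4$ of $\Lmax(r)$. Moreover, $\Phi(r) \leq \Lmax(r) \leq (1 + 1/\alpha)\Phi(r)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:gap2}.
\end{proof}

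\section{Illustrative Example}\label{sec:example}

Take $\Lambda = N = 4$, $\alpha = 2$ and $Q = 6$, and give file $w_n$ to mapper $n$ only, so that $r = 1$. Write $v_{\cU, n}$ for the IV of $w_n$ that reducer $\cU$ wants. The twelve missing IVs fall into four groups, one for each triple of mappers.

The group of $\{1, 2, 3\}$ consists of $v_{12, 3} = (a, a')$, $v_{13, 2} = (b, b')$ and $v_{23, 1} = (c, c')$, each cut into halves. Reducers $12$, $13$ and $23$ send $b \oplus c$, $a \oplus c'$ and $a' \oplus b'$, respectively, and all three can then decode. Each group costs $3T/2$ bits, so $L = 1/4$.

Now take any scheme for this assignment, and erase $v_{12, 3}$, $v_{12, 4}$, $v_{13, 4}$ and $v_{23, 4}$, one IV from each group. Mappers $1$ and $2$ have lost nothing, so we can run the decoder of reducer $12$ on the broadcasts and recover the first two values. Mapper $3$ is now complete, so we can run the decoders of $13$ and $23$ and recover the other two. The broadcasts therefore contain at least $4T$ bits, and $L \geq 1/6$.

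\section{Proof of Achievable Bound in Theorem~\ref{thm:ach}}\label{sec:ach}

We show that every rational profile $\p$ admits a scheme with $L = B(\p)$.

\subsection{Map Phase}

Choose $N$ so that $b_j \coloneqq p_j N/\binom{\Lambda}{j}$ is an integer multiple of $\alpha!\,(g_j - 1)$ for each $j$. Partition the files into batches $\cB_{\cT}$ of $b_{|\cT|}$ files, one batch for each nonempty $\cT \subseteq [\Lambda]$. Give $\cB_{\cT}$ to the mappers in $\cT$.

\subsection{Shuffle Phase}

Do the following for each $j \geq 1$ and each set $\cS$ of $\alpha + j$ mappers. For each of the $g_j$ reducers $\cU \subseteq \cS$, let $Z_{\cS, \cU}$ be the string of IVs that $\cU$ wants from the batch $\cB_{\cS \setminus \cU}$. These strings have equal length. Every other reducer $\cR \subseteq \cS$ meets $\cS \setminus \cU$, and so knows $Z_{\cS, \cU}$. Cut $Z_{\cS, \cU}$ into $g_j - 1$ equal segments $Z_{\cS, \cU}^{\cR}$, one for each such $\cR$. Reducer $\cR \subseteq \cS$ broadcasts
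\begin{equation}\label{eq:xor}
    \bigoplus_{\cU \subseteq \cS :\, |\cU| = \alpha,\, \cU \neq \cR} Z_{\cS, \cU}^{\cR}.
\end{equation}

\subsection{Reduce Phase}

A reducer $\cU \subseteq \cS$ other than $\cR$ knows every term of~\eqref{eq:xor} except $Z_{\cS, \cU}^{\cR}$. As $\cR$ varies, it therefore learns $Z_{\cS, \cU}$. Any batch $\cB_{\cT}$ that $\cU$ cannot access has $\cT \cap \cU = \emptyset$, and is served by $\cS = \cU \cup \cT$.

\subsection{Communication Load}

The reducers lack $p_j \mu_j QNT$ wanted bits from the files with $j$ copies. Each of these bits enters exactly one broadcast bit, and that broadcast bit is the XOR of $g_j - 1$ of them. Hence $L = B(\p)$.

Any $\p \in \cP_r$ is a limit of rational points of $\cP_r$: round $p_2, \dots, p_{\Lambda}$ down and add the surplus to $p_1$. So $L^{\star}(r) \leq B(\p)$ for all $\p \in \cP_r$. The profile with mean $r$ supported on $\{\lfloor r \rfloor, \lceil r \rceil\}$ has $B(\p) = \LUB(r)$. \qed

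\section{Proof of Converse Bound in Theorem~\ref{thm:conv}}\label{sec:conv}

\subsection{Lower Bound for a Given File Assignment}

Fix any scheme, with profile $\p$, and put the mappers in a linear order. Call $v_{q, n}$ \emph{erasable} if every mapper of the reducer that wants it comes before every mapper in $\cT_n$. Let $E$ be the number of erasable IVs.

\begin{lemma}\label{lem:erase}
For every order, $\ell \geq ET$.
\end{lemma}
\begin{proof}
Suppose that we are given the broadcasts and the non-erasable IVs. We recover the sets $\cV_{\lambda}$ one at a time, following the order. An IV in $\cV_{\lambda}$ is either given or erasable. If it is erasable, then all mappers of the reducer $\cU$ that wants it come before $\lambda$. So we already have $\cV_{\cU}$, and the decoder of $\cU$ returns this IV.

Every IV lies in some $\cV_{\lambda}$. Thus $\ell + (QN - E)T$ bits determine an arbitrary array of $QNT$ bits, which forces $\ell \geq ET$.
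\end{proof}

Now choose the order uniformly at random, and consider a file with $|\cT_n| = j$. Of its $Q$ IVs, exactly $\mu_j Q$ are wanted by reducers $\cU$ disjoint from $\cT_n$, and only these can be erasable. Such an IV is erasable exactly when the first $\alpha$ of the $\alpha + j$ mappers in $\cU \cup \cT_n$ form the set $\cU$. This has probability $1/g_j$. Averaging Lemma~\ref{lem:erase} gives
\begin{equation}\label{eq:profile}
    L \geq \frac{\mathbb{E}[E]}{QN} = \sum_{j} p_j \frac{\mu_j}{g_j} = A(\p).
\end{equation}

\subsection{Lower Bound Over All Possible File Assignments}

For $j \in [\Lambda]$ we have
\begin{equation}\label{eq:product}
    K \frac{\mu_j}{g_j} = \frac{\binom{\Lambda - j}{\alpha}}{\binom{\alpha + j}{\alpha}} = \prod_{i = 1}^{\alpha} \left(\frac{\Lambda + 1}{i + j} - 1\right)^{+},
\end{equation}
both sides being zero when $j > \Lambda - \alpha$. Each factor is non-negative, non-increasing and convex in $j$. A product of two such sequences has the same three properties, because its decrement
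\[
    x_j y_j - x_{j + 1} y_{j + 1} = x_j (y_j - y_{j + 1}) + y_{j + 1}(x_j - x_{j + 1})
\]
is non-negative and non-increasing. Hence $\LLB$ is convex and non-increasing. If $\p \in \cP_r$, then~\eqref{eq:profile} and Jensen's inequality give
\[
    L \geq \sum_{j} p_j \LLB(j) \geq \LLB\Big(\sum_{j} j p_j\Big) \geq \LLB(r).
\]
This proves Theorem~\ref{thm:conv}. \qed

\begin{remark}[Strong Converse]\label{rem:strong}
Suppose that the decoders may fail. The procedure in Lemma~\ref{lem:erase} still rebuilds every array on which all of them succeed, so there are at most $2^{\ell + (QN - E)T}$ such arrays. Some order has $E \geq QN\LLB(r)$. For independent uniform IVs, all reducers therefore succeed with probability at most $2^{-(\LLB(r) - L)QNT}$.
\end{remark}

\section{Proof of the Bounds in Theorems~\ref{thm:ach2} and~\ref{thm:conv2}}\label{sec:maxlink}

A file with $j$ copies is accessible to $(1 - \mu_j)K$ reducers. So every assignment with profile $\p$ satisfies
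\begin{equation}\label{eq:download}
    \sum_{\cU} |\cV_{\cU}|\, T = K\, QNT \sum_{j} p_j (1 - \mu_j) = \alpha K \cdot D(\p)\, QNT.
\end{equation}
Note that $\alpha K$ is the number of mapper-to-reducer links.

\subsection{Achievable Bound}\label{sec:maxlink-ach}

Take the scheme of Section~\ref{sec:ach}. Whenever $\cT$ meets $\cU$, let the mappers in $\cT \cap \cU$ send $\cU$ equal, disjoint shares of the IVs of $\cB_{\cT}$. Each downloaded bit is sent once, so the total traffic is~\eqref{eq:download}. The link loads are invariant under relabeling the mappers, so they are all equal. Hence $J = D(\p)$, while $L = B(\p)$. Irrational profiles follow by the same limit as before. \qed

\subsection{Converse Bound}\label{sec:maxlink-conv}

Reducer $\cU$ must download $\cV_{\cU}$, which is an arbitrary string of $|\cV_{\cU}|T$ bits. So the total traffic is at least~\eqref{eq:download}, and $J \geq D(\p)$. Together with~\eqref{eq:profile}, this gives $\max(L, J) \geq \Phi(r)$. Finally, every $\p \in \cP_r$ satisfies $2\max(A(\p), D(\p)) \geq A(\p) + D(\p) \geq A(\p^{\star}) + D(\p^{\star})$. \qed

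\section{Conclusions}\label{sec:concl}

The constant-gap characterization of MADC comes down to comparing two prices for a missing IV of a file with $j$ copies. Erasing and rebuilding along a random order shows that any scheme pays at least $1/g_j$ on average, and the scheme of~\cite{BE} pays $1/(g_j - 1)$. The converse never uses the fact that a reducer can send only what it has downloaded. An argument that closes the remaining gap would have to use this restriction, and we have not attempted one here.

\appendices

\section{Proof of Order Optimality in Theorem~\ref{thm:gap}}\label{app:gap}

For $j \geq 1$ we have $g_j \geq \alpha + 1$, and so
\begin{equation}\label{eq:ratio}
    \frac{1}{g_j - 1} \leq \left(1 + \frac{1}{\alpha}\right)\frac{1}{g_j}.
\end{equation}
Thus $\LUB \leq (1 + 1/\alpha)\LLB$ at the integers, and by linear interpolation on all of $[1, \Lambda]$. Now apply Theorem~\ref{thm:conv}. \qed

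\section{Proof of Order Optimality in Theorem~\ref{thm:gap2}}\label{app:gap2}

By~\eqref{eq:ratio}, every profile satisfies $\max(B, D) \leq (1 + 1/\alpha)\max(A, D)$. At $\p^{\star}$, the right side is at most $(1 + 1/\alpha)(A + D)$, which is at most $2(1 + 1/\alpha)\Lmax(r)$ by Theorem~\ref{thm:conv2}. At a profile attaining $\Phi(r)$, the right side equals $(1 + 1/\alpha)\Phi(r)$, and Theorems~\ref{thm:ach2} and~\ref{thm:conv2} give the second claim. \qed

\end{document}
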